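\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The Bernstein inequality under nonnegative Ricci curvature]{The Bernstein inequality under nonnegative Ricci curvature and its dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the inequality $\|\nabla f\|_p\le K\sqrt\lambda\,\|f\|_p$, where $f$ is a linear combination of Laplace eigenfunctions with eigenvalues at most $\lambda$ on a closed $n$-manifold of nonnegative Ricci curvature. For $p=\infty$ its exact order is $\sqrt n$. For $2<p<\infty$ it lies between two positive powers of $n$, whose exponents both tend to $1/2$ as $p\to\infty$. Thus the dimension-free inequality known in Gauss space for $p\ge2$ does not follow from curvature for any $p>2$.
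\end{abstract}

\maketitle

\section{Introduction}

This paper decides whether nonnegative Ricci curvature implies a dimension-free Bernstein inequality for sums of eigenfunctions when $p>2$, and finds the optimal dependence on the dimension in the uniform norm (see Theorem \ref{main}).

Let $(X,g)$ be a closed connected Riemannian $n$-manifold and let $\Delta\ge0$ be its Laplacian. We denote by $\Sp(\lambda)$ the real span of the eigenfunctions with eigenvalue at most $\lambda$. The Bernstein inequality reads
\begin{equation}\label{bern}
\|\nabla f\|_p\le K\sqrt\lambda\,\|f\|_p,\qquad f\in\Sp(\lambda).
\end{equation}
F. Filbir and H. N. Mhaskar \cite{FM}, and R. Imekraz and E. M. Ouhabaz \cite{IO}, derived it from heat kernel estimates. When $\Ric_g\ge0$, the constants in those estimates depend only on $n$. It is therefore natural to study
$$K(n,p)=\sup\left\{\frac{\|\nabla f\|_p}{\sqrt\lambda\,\|f\|_p}\;:\;\dim X=n,\ \Ric_g\ge0,\ \lambda>0,\ 0\ne f\in\Sp(\lambda)\right\}.$$

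Several facts suggest that $K(n,p)$ might be bounded in $n$ when $p\ge2$. Clearly $K(n,2)=1$. For a single eigenfunction, (\ref{bern}) holds with $K=2$ for all $p\ge2$, by Lemma \ref{interp}. On flat tori and round spheres it holds for $p=\infty$ with $K=1$, as one sees by restricting $f$ to geodesics.

The strongest evidence comes from Gauss space, the infinite-dimensional model of positive curvature, where $\Sp(\lambda)$ consists of the polynomials of degree at most $\lambda$. There A. Eskenazis and P. Ivanisvili \cite{EI} asked whether (\ref{bern}) holds with a constant independent of the dimension. They proved it with an additional factor $\lambda^{\theta(p)}$, where, for $p\ge2$,
$$\theta(p)=\frac1\pi\arcsin\Big(1-\frac2p\Big).$$
E. Kosov \cite{Ko} removed this factor for even $p$. F. Chen, S. Chewi, J. Lu and M. S. Zhang \cite{CCLZ} removed it for every real $p\ge2$.

These last two proofs use the algebraic structure of polynomials. They leave open whether a lower curvature bound alone would be enough. The answer is negative for every $p>2$.

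\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following holds for all $n\ge2$.
\begin{itemize}
\item[(i)] $c\sqrt n\le K(n,\infty)\le C\sqrt n$.
\item[(ii)] For every $2<p<\infty$ there are $c_p>0$ and $\gamma(p)>0$, with $\gamma(p)\ge\frac12-\frac{C}{\log p}$, such that
$$c_p\,n^{\gamma(p)}\le K(n,p)\le C\,n^{\theta(p)}.$$
\end{itemize}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The lower bounds come from rotationally symmetric metrics on $\mathbb S^n$ with nonnegative sectional curvature.
\item The upper bounds involve neither the diameter nor the volume.
\item By Proposition \ref{lap} and Lemma \ref{interp}, the best constant in $\|\Delta f\|_\infty\le K'\lambda\|f\|_\infty$ has exact order $n$.
\item The examples reduce to log-concave measures on an interval. Hence the theorem of \cite{CCLZ}, stated for sums of eigenfunctions, does not extend with a uniform constant to log-concave measures, even on the line.
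\item For finite $p$ we do not determine the exact exponent: $\gamma(p)$ and $\theta(p)$ are only shown to have the same limit. We do not consider $p<2$.
\end{enumerate}
\end{rmk}

The lower bounds are obtained by transplanting eigenfunctions from a weighted interval.

\begin{defn}
Let $m=n-1$. A \emph{profile} is a positive, nondecreasing, concave, piecewise affine function $w$ on an interval $[a,L]$. We set
$$d\mu=w^m\,dx,\qquad b=m\,\frac{w'}{w},\qquad V(x)=\int_a^xb .$$
The \emph{drift} $b$ is nonnegative and nonincreasing. For $E\in\C$, let $\varphi_E$ be the $C^1$ solution of
$$\varphi''+b\,\varphi'+E\varphi=0,\qquad\varphi(a)=1,\quad\varphi'(a)=0 .$$
The \emph{eigenvalues} of the profile are the zeros of the entire function $E\mapsto\varphi_E'(L)$.
\end{defn}

\begin{prop}\label{transplant}
Let $f$ be a real linear combination of functions $\varphi_E$, where the $E$ are eigenvalues in $[0,\lambda]$ of a profile. Then, for $2\le p\le\infty$,
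$$\|f'\|_{L^p(\mu)}\le K(n,p)\sqrt\lambda\,\|f\|_{L^p(\mu)} .$$
\end{prop}

Several ingredients are borrowed. The passage from a sector of contractivity to a power-type bound, with the exponent $\theta(p)$, follows \cite{EI}. Lemma \ref{cplx} uses Davies' exponential weights, in the manner of \cite{CCO}, but keeps track of the dimension. The test function for $p=\infty$ is modelled on D. J. Newman's contour integral for M\"untz polynomials \cite{Ne}. The duality argument for finite $p$ is an iterated, quantitative form of the classical approach to weighted polynomial approximation.

\section{Analytic tools}

In this section and the next, $X$ is closed and $\Ric_g\ge0$. We write $P_z=e^{-z\Delta}$, and $p_t$ for the heat kernel. The letter $C$ denotes absolute constants. We use the following known results.
\begin{itemize}
\item[(a)] (Bishop--Gromov.) $|B(x,\rho)|\le(\rho/r)^n|B(x,r)|$ for $\rho\ge r$.
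\item[(b)] (Li--Yau \cite{LY}.) $p_t(x,\cdot)\le2^{n/2}e^{d(x,x')^2/4t}\,p_{2t}(x',\cdot)$.
\item[(c)] (\cite{BGL}, \S4.7.) $2s\,|\nabla P_sf|^2\le P_s(f^2)$ for real $f$ and $s>0$.
\item[(d)] (\cite{LP}.) For $2\le p\le\infty$, $P_z$ is a contraction of complex $L^p$ whenever $|\arg z|\le\arccos(1-2/p)$.
\end{itemize}

\begin{lemma}\label{interp}
For smooth real $f$ and $2\le p\le\infty$, we have $\|\nabla f\|_p^2\le4\,\|f\|_p\|\Delta f\|_p$.
\end{lemma}

\textbf{Proof.} By (c), $\|\nabla P_sh\|_p\le(2s)^{-1/2}\|h\|_p$. Since $f=P_sf+\int_0^sP_\sigma\Delta f\,d\sigma$, we obtain
$$\|\nabla f\|_p\le(2s)^{-1/2}\|f\|_p+(2s)^{1/2}\|\Delta f\|_p .$$
It remains to optimize in $s$. $\Box$

\begin{lemma}\label{cplx}
If $\re z=t>0$, then $\|P_{t+z}\|_{L^p\to L^p}\le C^n(|z|/t)^{n/2}$ for $1\le p\le\infty$.
\end{lemma}

\textbf{Proof.} Fix $x\in X$ and set
$$d=d(x,\cdot),\qquad r=\sqrt{nt},\qquad B=B(x,r),\qquad\alpha=r/|z|,$$
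so that $\alpha r\le n$ and $\alpha^2t\le n$. Write $\|h\|_*=\|e^{\alpha d}h\|_2$. If $u=P_{se^{i\vartheta}}h$ with $|\vartheta|<\pi/2$, an integration by parts gives
$$\frac{d}{ds}\|u\|_*^2\le-2\cos\vartheta\,\|\nabla u\|_*^2+4\alpha\|\nabla u\|_*\|u\|_*\le\frac{2\alpha^2}{\cos\vartheta}\|u\|_*^2 .$$
Hence $\|P_\zeta h\|_*\le\exp(\alpha^2|\zeta|^2/\re\zeta)\,\|h\|_*$ for $\re\zeta>0$.

Averaging (b) over $x'\in B$ gives $0\le p_t(x,\cdot)\le C^nP_{2t}(\mathbf 1_B/|B|)$. The kernel of $P_{t+z}$ at $x$ is $k_x=P_z\,p_t(x,\cdot)$, and therefore
$$\|k_x\|_*\le e^n\cdot C^n\cdot e^{2\alpha^2t}\cdot e^{\alpha r}|B|^{-1/2}\le(e^4C)^n|B|^{-1/2}.$$
On the other hand, by (a) and $\alpha r=nt/|z|$,
$$\int_Xe^{-2\alpha d}=\int_0^\infty2\alpha e^{-2\alpha\rho}|B(x,\rho)|\,d\rho\le|B|\Big(1+\frac{n!}{(2\alpha r)^n}\Big)\le2|B|\Big(\frac{|z|}t\Big)^n .$$
The Cauchy--Schwarz inequality now gives the claimed bound for $\|k_x\|_1$. The kernel is symmetric, so Schur's test applies for every $p$. $\Box$

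\section{The Bernstein inequality in the presence of nonnegative Ricci curvature}

\begin{prop}\label{lap}
For $f\in\Sp(\lambda)$ and $2\le p\le\infty$,
$$\|\Delta f\|_p\le C\,n^{2\theta(p)}\lambda\,\|f\|_p .$$
\end{prop}

\textbf{Proof.} Let $\|f\|_p=\|h\|_{p'}=1$ and $t=n/\lambda$. The function $u(z)=\int_Xh\,P_zf$ is a finite sum $\sum a_je^{-\lambda_jz}$ with $0\le\lambda_j\le\lambda$. Thus
$$v(z)=u(z)\,e^{\lambda(z-2t)}\Big(\frac{3t-z}{t}\Big)^{-n/2}$$
is bounded and holomorphic in the half-plane $\re z\le2t$. By Lemma \ref{cplx}, $|v|\le C^n$ on the boundary line, hence in the whole half-plane. Since $\lambda t=n$, we get $\log|u|\le C_1n$ on the disc $|z|\le t$, with $C_1$ absolute.

By (d), $|u|\le1$ in the sector $|\arg z|\le\psi$, where $\psi=\arccos(1-2/p)$. Put $\beta=\pi/(2\pi-2\psi)$. The map $\xi=(-z/t)^\beta$ sends the rest of the disc onto the half-disc $\{|\xi|<1,\ \re\xi>0\}$. There the harmonic measure of the circular arc is $\frac4\pi\re\arctan\xi\le2|\xi|$. Consequently
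$$\log|u(z)|\le2C_1n\,(|z|/t)^\beta\qquad\text{for }|z|\le t .$$
Cauchy's estimate on the circle $|z|=t\,n^{-1/\beta}$ gives $|u'(0)|\le C\,n^{1/\beta-1}\lambda$. Finally $u'(0)=-\int_Xh\,\Delta f$ and $1/\beta-1=2\theta(p)$. $\Box$

\medskip
Together with Lemma \ref{interp}, this proves both upper bounds of Theorem \ref{main}, because $\theta(\infty)=1/2$.

\section{From weighted intervals to spheres}

\textbf{Proof of Proposition \ref{transplant}.} We may assume $a=0$. For small $\varepsilon>0$, mollify the concave function $\min\{x/\varepsilon,\,w(x),\,w(L-\varepsilon)\}$ at a much smaller scale. We obtain smooth, concave, nondecreasing functions $w_\varepsilon$, equal to $x/\varepsilon$ near $0$ and constant near $L$. They are uniformly bounded and converge to $w$ on $(0,L]$.

The metric $dx^2+\varepsilon^2w_\varepsilon(x)^2g_{\mathbb S^m}$ is a smooth metric on an $n$-ball, flat near the centre and cylindrical near the boundary. Its sectional curvatures are convex combinations of
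$$-\frac{w_\varepsilon''}{w_\varepsilon}\ge0\qquad\text{and}\qquad\frac{1-(\varepsilon w_\varepsilon')^2}{(\varepsilon w_\varepsilon)^2}\ge0 .$$
Its double $X_\varepsilon$ is therefore a sphere of nonnegative curvature.

The function $\varphi_E$ is the solution of the Volterra equation
\begin{equation}\label{volt}
\varphi(0)=1,\qquad\varphi'(x)=-E\int_0^x\Big(\frac{w(y)}{w(x)}\Big)^m\varphi(y)\,dy .
\end{equation}
Let $\varphi_E^\varepsilon$ solve the same equation with $w_\varepsilon$ in place of $w$. It is the regular radial solution of $\Delta\varphi=E\varphi$ on the ball. The kernels take values in $[0,1]$ and converge pointwise. So the Picard series are dominated by the series of $\cosh(\sqrt{|E|}\,x)$, and converge term by term. It follows that $\varphi^\varepsilon_E\to\varphi_E$ uniformly in $x$, and that $(\varphi^\varepsilon_E)'\to\varphi_E'$ boundedly on $(0,L]$. Both limits are locally uniform in $E$.

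Write $f=\sum c_j\varphi_{E_j}$. By Hurwitz's theorem, each $E_j$ is a limit of zeros $E_j^\varepsilon$ of $E\mapsto(\varphi_E^\varepsilon)'(L)$. For such a zero, $\varphi^\varepsilon_{E_j^\varepsilon}$ extends by reflection to an eigenfunction of $X_\varepsilon$. In particular $E_j^\varepsilon$ is real. Thus $f_\varepsilon=\sum c_j\varphi^\varepsilon_{E_j^\varepsilon}$ belongs to $\Sp(\lambda+o(1))$.

On radial functions, the volume of $X_\varepsilon$ is a constant multiple of $w_\varepsilon^m\,dx$. We apply the definition of $K(n,p)$ to $f_\varepsilon$ and let $\varepsilon\to0$. $\Box$

\section{Examples}

Flat tori show that $K(n,p)\ge1$, so we may assume that $n$ is large. The estimates on $\varphi_E$ that we need are proved in Appendix \ref{appA}.

\subsection{A truncated cone: the case $p=\infty$}

Take $a=\sqrt n$ and $w(x)=x$. The functions $\varphi_E$ do not depend on $L$, and we regard them as defined on $[a,\infty)$. We first observe that
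\begin{equation}\label{cone}
\|f'\|_\infty\le K(n,\infty)\sqrt{12}\,\|f\|_\infty
\end{equation}
for every real combination $f$ of functions $\varphi_E$ with $E\in[10,11]$. Indeed $V(L)/L\to0$ as $L\to\infty$, so by Lemma \ref{real}(ii) each such $E$ is a limit of eigenvalues. By Lemma \ref{real}(i) and (iii), the functions involved tend to $0$ at infinity, uniformly in $E\ge1$. Hence (\ref{cone}) follows from Proposition \ref{transplant} in the limit.

Set
$$q(x)=x^{-m}\int_a^xs^m\,ds=\frac{x-a(a/x)^m}{n},\qquad\tau(x)=\int_a^xq .$$
The function $q$ is increasing, and $(x-a)/n\le q\le x/n$. Hence $\tau\ge(x-a)^2/2n$, and
\begin{equation}\label{qtau}
q^2\le\frac{4\tau+2}{n}.
\end{equation}
By Lemma \ref{ricc},
\begin{equation}\label{transport}
|\log\varphi_E+E\tau|\le4|E|^2q^2\tau\qquad\text{wherever }|E|q^2\le\tfrac18 .
\end{equation}

Let $M=\lfloor n/400\rfloor$ and $N=M-1$. Define
$$\Pi(\zeta)=\prod_{j=1}^N\frac{\zeta+j/N}{\zeta-j/N},\qquad f(x)=\frac1{2\pi i}\oint_{|\zeta|=\rho}\varphi_{10+\zeta}(x)\,\Pi(\zeta)\,\frac{d\zeta}\zeta ,$$
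where $\rho\ge2$ is arbitrary. Then $f(a)=1$. By the residue theorem, $f=\sum_{j=0}^Nc_j\varphi_{10+j/N}$ with real coefficients, and
$$|c_j|=\frac{(N+j)!}{j!\,j!\,(N-j)!}\le9^N .$$
Expanding the logarithms, we also have
\begin{equation}\label{blaschke}
|\log\Pi(\zeta)-M/\zeta|\le M\rho^{-3}\qquad\text{for }|\zeta|=\rho\ge2 .
\end{equation}

We claim that $|f|\le e^3$ everywhere. We choose the radius $\rho$ according to the value of $\tau=\tau(x)$, and write $E=10+\zeta$.

\emph{Case 1: $\tau\le1/M$.} Take $\rho=M$. Then $q^2\le3/n$, and (\ref{transport}) applies with an error at most $12(M+10)^2/(nM)$. For large $n$ we obtain
\begin{equation}\label{case1}
\big|\log(\varphi_E\Pi)-(M/\zeta-\tau\zeta)\big|\le0.04 .
\end{equation}
Hence $|f|\le e^3$.

\emph{Case 2: $1/M\le\tau\le M/4$.} Take $\rho=\sqrt{M/\tau}\in[2,M]$, so that $M/\zeta-\tau\zeta$ is purely imaginary. We have $|E|\le6\rho$ and $\rho(4\tau+2)\le4M$. Thus $|E|q^2\le24M/n\le\frac18$, by (\ref{qtau}). The error in (\ref{transport}) is at most $144M(4\tau+2)/n\le2\tau+1$. The error in (\ref{blaschke}) is at most $\tau/\rho\le\tau/2$. Therefore
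$$\log|\varphi_E\Pi|\le-10\tau+2\tau+1+\tau/2\le1 .$$

\emph{Case 3: $M/4\le\tau\le n/1000$.} Take $\rho=2$. Then $\re E\ge8$, $|E|\le12$ and $|E|q^2\le0.05$. The error in (\ref{transport}) is at most $2.4\,\tau$. Moreover $|\Pi|\le3^N\le e^{4.4\tau}$. Hence $|\varphi_E\Pi|\le1$.

\emph{Case 4: $\tau\ge n/1000$.} Let $E\in[10,11]$. At the point where $\tau=n/1000$, Lemma \ref{ricc} gives $|\varphi_E|\le e^{-0.007n}$ and $|\varphi_E'|\le\sqrt E\,|\varphi_E|$. By Lemma \ref{real}(i), $|\varphi_E|\le2e^{-0.007n}$ beyond that point. Thus $|f|\le2M\,9^Me^{-0.007n}\le1$.

This proves the claim. Now let $x_*$ be defined by $\tau(x_*)=1/M$. On the circle $\zeta=Me^{i\vartheta}$ we have $M/\zeta-\zeta/M=-2i\sin\vartheta$. The mean of $e^{-2i\sin\vartheta}$ is the Bessel value $J_0(2)<0.23$. By (\ref{case1}),
$$f(x_*)\le0.23+(e^{0.04}-1)<\tfrac12 .$$
For $x\ge a+a/m$ we have $(a/x)^m\le\frac12$, hence $q(x)\ge a/2n$. It follows that
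$$x_*-a\le\frac am+\frac{2n}{aM}\le\frac{C}{\sqrt n}.$$
Since $f(a)=1$, we get $\|f'\|_\infty\ge\sqrt n/2C$. With (\ref{cone}) and the claim, this proves the lower bound in Theorem \ref{main}(i). $\Box$

\subsection{A staircase of drifts: the case $2<p<\infty$}

For $z\in\C$, let $\kappa(z)$ be the smaller of the real parts of the two roots of $s(1-s)=z$. On $[0,\infty)$ the function $\kappa$ is nondecreasing. It satisfies $\kappa(z)\ge z$ on $[0,\frac14]$, and $\kappa(z)=\frac12$ for $z\ge\frac14$. For $0\le\eta<\frac12$,
\begin{equation}\label{parabola}
\kappa(z)>\eta\iff(\im z)^2<(1-2\eta)^2\big(\re z-\eta(1-\eta)\big).
\end{equation}

\begin{prop}\label{cascade}
Let $0<A\le1$ and $R\ge2$ satisfy $AR^2\ge1$, and put $I=[A,2A]$. Let $\Omega\subset\{\kappa>1/p\}$ be a bounded domain containing $I$ and $R^2I$. Let $\omega\in(0,1)$ be the minimum over $R^2I$ of the harmonic measure of $I$ in $\Omega\setminus I$. Set
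$$\alpha=\frac18\Big(\kappa(A)-\frac1p\Big),\qquad\Lambda=\frac4\omega\Big(1+\frac1{p\alpha}\Big).$$
Then $K(n,p)\ge c\,n^{\log R/\log\Lambda}$, where $c>0$ does not depend on $n$.
\end{prop}

The idea is the following. If $K(n,p)$ were small, duality would give an entire function vanishing at all the low eigenvalues. We propagate its smallness to higher and higher values of $E$, discarding one step of the staircase each time, until we reach a contradiction.

\medskip
\textbf{Proof.} \emph{Step 1: the profile.} Put $\varepsilon=\omega\alpha/12$ and $\sigma=6\varepsilon+2/(p\Lambda)$. By the choice of $\Lambda$,
\begin{equation}\label{budget}
\sigma+\frac{2\alpha}\Lambda=\omega\alpha,\qquad\text{and in particular }\sigma\le\alpha .
\end{equation}
Let $Z=\{z:\kappa(z)\ge0,\ |z|\le\sup_\Omega|z|\}$. By (\ref{parabola}), this compact set is convex and contains $0$. Let $C_*$ and $\delta$ be given by Lemma \ref{transfer} for $Z$ and $\varepsilon$.

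Choose a large number $H_0$, depending only on the data above. Set
$$H_j=H_0\Lambda^j,\qquad b_j=R^{-j},\qquad I_j=b_j^2\,I .$$
Every term of the form $\mathrm{const}^j\cdot H_j$ is then at most any prescribed positive power of $e^{H_j}$, uniformly in $j\ge1$. We use this without further comment. Since $\Lambda\ge4$, we have $H_1+\dots+H_j\le2H_j$.

Let $J\ge1$ be the largest integer such that $m\ge2H_J/\delta$. Define
$$x_0=0,\qquad x_j=x_{j-1}+H_j/b_j,\qquad T_j=[x_{j-1},x_j],\qquad L=x_J+e^{3\alpha H_J}.$$
Let $W$ be the continuous function with $W(0)=0$, with slope $b_j$ on $T_j$ and slope $0$ on $[x_J,L]$. Then $w=1+W/m$ is a profile on $[0,L]$, and $d\mu=e^Vdx$. On $T_j$ we have
\begin{equation}\label{drift}
(1-\delta)b_j\le b\le b_j,\qquad V(x)\le2H_{j-1}+b_j(x-x_{j-1}).
\end{equation}

\emph{Step 2: growth on the first $j$ steps.} On $T_i$, use the variable $s=b_i(x-x_{i-1})$ and the vector $Y=(\varphi_E,\varphi_E'/b_i)$. By (\ref{drift}), $Y$ solves a system as in Lemma \ref{transfer}, with parameter $E/b_i^2$. Passing from $T_i$ to $T_{i+1}$ multiplies $|Y|$ by at most $R$.

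If $z=E/b_j^2\in Z$, then $E/b_i^2\in Z$ for all $i\le j$. Multiplying the estimates of Lemma \ref{transfer}, we obtain, for $x\in T_j$,
\begin{equation}\label{growth}
|\varphi_E(x)|+\frac{|\varphi_E'(x)|}{b_j}\le\exp\big(5\varepsilon H_j-\kappa(z)\,b_j(x-x_{j-1})\big).
\end{equation}
If $z\in\Omega$, then $\kappa(z)>1/p$. So (\ref{drift}) and (\ref{growth}) give
$$|\varphi_E|\,e^{V/p}\le\exp(5\varepsilon H_j+2H_{j-1}/p)\qquad\text{on }[0,x_j].$$
Let $\ell(f)=f(0)-f(1)$. Since $x_j\le2H_jR^j$, we conclude that
\begin{equation}\label{head}
|\ell(\varphi_E)|+\|\varphi_E\|_{L^p([0,x_j],\mu)}\le e^{\sigma H_j}\qquad\text{for }E\in b_j^2\,\Omega .
\end{equation}

\emph{Step 3: decay on the remaining steps.} Let $E\in I_j$ with $1\le j\le J$. Beyond $x_j$ we have $b\le b_j/R\le\sqrt E$. By (\ref{growth}) at $x_j$ and Lemma \ref{real}(iii),
$$|\varphi_E(x)|\le3A^{-1/2}e^{(5\varepsilon-\kappa(A))H_j}\,e^{-(V(x)-V(x_j))/2}\qquad\text{for }x\ge x_j .$$
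We claim that
$$\int_{x_j}^Le^{-(p/2-1)(V(x)-V(x_j))}\,dx\le e^{3\alpha H_j}.$$
For $j=J$ this is the definition of $L$. Let $j<J$. The function $V$ increases by at least $H_i/2$ along $T_i$, and $p/2-1\ge16\alpha$. So $T_{j+1}$ contributes at most $H_{j+1}R^{j+1}$. Each $T_i$ with $i\ge j+2$ contributes at most $H_iR^ie^{-8\alpha H_{i-1}}$. The last interval contributes at most $e^{-5\alpha H_J}$. The claim follows.

Since $V(x_j)\le H_j+2H_{j-1}$ and $\kappa(A)-1/p=8\alpha$, we deduce that
\begin{equation}\label{tail}
\|\varphi_E\|_{L^p([x_j,L],\mu)}\le3A^{-1/2}e^{(\sigma-8\alpha+3\alpha/p)H_j}\le e^{-2\alpha H_j}\qquad\text{for }E\in I_j .
\end{equation}

\emph{Step 4: duality.} Let $\lambda=2Ab_J^2$. As $w\ge1$, we have $|\ell(f)|\le\|f'\|_{L^p(\mu)}$. By Proposition \ref{transplant} and the Hahn--Banach theorem, there is a function $h$ with
$$\|h\|_{L^{p'}(\mu)}\le K(n,p)\sqrt\lambda,\qquad\ell(\varphi_E)=\int_0^Lh\,\varphi_E\,d\mu\quad\text{for all eigenvalues }E\le\lambda .$$
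We shall bound $\|h\|_{p'}$ from below by a positive constant, so we may assume $\|h\|_{p'}\le1$. Consider the entire functions
$$G_j(E)=\ell(\varphi_E)-\int_0^{x_j}h\,\varphi_E\,d\mu .$$
By (\ref{head}), $|G_j|\le e^{\sigma H_j}$ on $b_j^2\Omega$. We prove by downward induction on $j\ge1$ that
\begin{equation}\label{small}
|G_j|\le e^{-\alpha H_j}\qquad\text{on }I_j .
\end{equation}

Let $j=J$. At each eigenvalue in $I_J$ we have $|G_J|\le e^{-2\alpha H_J}$, by (\ref{tail}). Use the variable $z=E/b_J^2$. By Lemma \ref{real}(ii), every point of $I$ is within a constant times $H_JR^Je^{-3\alpha H_J}$ of such an eigenvalue. By Cauchy's estimate and (\ref{budget}), $|dG_J/dz|$ is at most a constant times $e^{\alpha H_J}$ on $I$. This gives (\ref{small}) for $j=J$.

Suppose that (\ref{small}) holds for some $j\ge1$. Note that $I_{j-1}=b_j^2R^2I$. The two-constants theorem and (\ref{budget}) give
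\begin{equation}\label{next}
\log|G_j|\le(\sigma-\omega\alpha)H_j=-2\alpha H_{j-1}\qquad\text{on }I_{j-1}.
\end{equation}
If $j\ge2$, then $|G_{j-1}-G_j|\le e^{-2\alpha H_{j-1}}$ on $I_{j-1}$, by (\ref{tail}). So (\ref{small}) holds for $j-1$, which completes the induction.

\emph{Step 5: conclusion.} From (\ref{next}) with $j=1$ we get $|G_1(A)|\le e^{-2\alpha H_0}\le A/8$.

On $[0,1]$ we have $b\le\frac12$, so the kernel in (\ref{volt}) lies in $[e^{-1/2},1]$. Since $|\varphi_A|\le1$, equation (\ref{volt}) first gives $\varphi_A(x)\ge1-x^2$, and then
$$\ell(\varphi_A)\ge Ae^{-1/2}\int_0^1\Big(x-\frac{x^3}3\Big)dx\ge\frac A4 .$$
Therefore $\big|\int_0^{x_1}h\,\varphi_A\,d\mu\big|\ge A/8$. By (\ref{head}), $\|h\|_{p'}\ge\frac A8e^{-\sigma H_1}$, a constant independent of $n$. Thus $K(n,p)$ is at least a constant times $\lambda^{-1/2}=R^J/\sqrt{2A}$. By the choice of $J$, the number $\Lambda^J$ is comparable to $n$. $\Box$

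\medskip
\textbf{End of the proof of Theorem \ref{main}.} Let $p>2$. Take $A=1$ and $R=2$. Since $\kappa=\frac12$ on $[1,8]$, we may take for $\Omega$ a thin neighbourhood of this segment. Proposition \ref{cascade} then gives an exponent $\gamma(p)>0$.

For $p\ge64$ we make a better choice:
$$A=\frac4p,\qquad R=\frac{\sqrt p}2,\qquad\Omega=\frac A2+\Omega_0,$$
where $\Omega_0=\{(\im z)^2<\frac14\re z,\ \re z<3\}$. By (\ref{parabola}), $\Omega\subset\{\kappa>1/p\}$, and $\Omega$ contains $I$ and $R^2I=[1,2]$. Since $\kappa(A)\ge A$, we have $p\alpha\ge\frac38$. Lemma \ref{harm} gives $\omega\ge c/p$. Hence $\Lambda\le Cp$, and
$$\frac{\log R}{\log\Lambda}\ge\frac{\log(\sqrt p/2)}{\log(Cp)}\ge\frac12-\frac{C'}{\log p}.$$
After enlarging $C'$, the last expression is negative for $2<p<64$, so the stated bound on $\gamma(p)$ holds for all $p>2$. $\Box$

\appendix

\section{Estimates for the radial equation}\label{appA}

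\begin{lemma}\label{real}
Let $w$ be a profile, let $E=k^2$ with $k>0$, and put $r^2=\varphi_E^2+(\varphi_E'/k)^2$.
\begin{itemize}
\item[(i)] The function $r$ is nonincreasing. In particular $|\varphi_E|\le1$.
\item[(ii)] Every closed interval of $(0,\infty)$ of length $(\pi+V(L))/(L-a)$ contains the square root of an eigenvalue.
\item[(iii)] If $b\le k$ beyond a point $y$, then $r(x)\le3r(y)\,e^{-(V(x)-V(y))/2}$ for $x\ge y$.
\end{itemize}
\end{lemma}

\textbf{Proof.} Write $\varphi=r\cos\vartheta$ and $\varphi'=-kr\sin\vartheta$, with $\vartheta(a)=0$. Then
$$(\log r)'=-b\sin^2\vartheta,\qquad\vartheta'=k-b\sin\vartheta\cos\vartheta .$$
The first equation gives (i). The second gives $|\vartheta(L)-k(L-a)|\le V(L)/2$. As $k$ crosses an interval of the stated length, the continuous function $\vartheta(L)$ increases by at least $\pi$. It therefore takes a value in $\pi\mathbb Z$, which proves (ii).

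For (iii), let $F=k^2r^2+b\varphi\varphi'$. Where $b\le k$ we have
$$\tfrac12k^2r^2\le F\le\tfrac32k^2r^2,\qquad|\varphi\varphi'|\le F/k .$$
The differential equation gives $dF=-bF\,dx+\varphi\varphi'\,db$, in the sense of measures. Since $b$ is monotone, its variation beyond $y$ is at most $k$. Gronwall's lemma yields $F(x)\le e\,F(y^+)\,e^{-(V(x)-V(y))}$, and (iii) follows because $3e<9$. $\Box$

\begin{lemma}\label{ricc}
Let $w(x)=x$, and let $q$ and $\tau$ be as in Section 5.1. If $E\in\C$ and $|E|q(x)^2\le\frac18$, then $\varphi_E$ has no zero on $[a,x]$, and at the point $x$
$$|\varphi_E'/\varphi_E|\le2|E|q,\qquad|\log\varphi_E+E\tau|\le4|E|^2q^2\tau .$$
\end{lemma}

\textbf{Proof.} We may assume $E\ne0$. The function $y=-\varphi_E'/\varphi_E$ satisfies $y'=E-\frac mxy+y^2$ and $y(a)=0$. Equivalently,
$$y(s)=Eq(s)+s^{-m}\int_a^st^my(t)^2\,dt .$$
Near $a$ we have $|y|\le2|E|q$. As long as this inequality holds, the monotonicity of $q$ gives
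$$|y-Eq|\le4|E|^2q^3\le\tfrac12|E|q .$$
Hence it persists on $[a,x]$, and $\varphi_E$ cannot vanish there. Integrating the bound on $y-Eq$ gives the second estimate. $\Box$

\begin{lemma}\label{transfer}
Let $Z\subset\C$ be compact and let $\varepsilon>0$. There are $C_*\ge1$ and $\delta\in(0,\frac12]$ with the following property. If $z\in Z$, $\|Q(s)\|\le\delta$ and
$$Y'=\big(\mathsf M(z)+Q(s)\big)Y,\qquad\mathsf M(z)=\begin{pmatrix}0&1\\-z&-1\end{pmatrix},$$
then $|Y(s)|\le C_*e^{(2\varepsilon-\kappa(z))s}|Y(0)|$ for $s\ge0$.
\end{lemma}

\textbf{Proof.} The largest real part of an eigenvalue of $\mathsf M(z)$ is $-\kappa(z)$. A unitary triangularization shows that
$$\|e^{s\mathsf M(z)}\|\le C_Z(1+s)e^{-\kappa(z)s}\le C_*e^{(\varepsilon-\kappa(z))s}.$$
Take $\delta=\min\{\frac12,\varepsilon/C_*\}$, and apply Duhamel's formula and Gronwall's lemma. $\Box$

\section{A harmonic measure estimate}

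\begin{lemma}\label{harm}
Let $0<A\le\frac1{16}$, and let $u$ be the harmonic measure of the segment $[A/2,3A/2]$ in its complement in $\Omega_0$. Then $u\ge cA$ on $[\frac12,2]$, with $c>0$ absolute.
\end{lemma}

\textbf{Proof.} The segment is a diameter of the disc $|z-A|<A/2$, which lies in $\Omega_0$. By comparison with this disc and scaling, $u\ge c_0$ on the circle $|z-A|=A/4$, where $c_0>0$ is absolute.

Let $\mathcal G$ be the Green function of $\Omega_0$. As $\Omega_0$ lies in the right half-plane, on that circle we have
$$\mathcal G(z,A)\le\log\Big|\frac{z+A}{z-A}\Big|\le\log9 .$$
By the maximum principle, $u\ge(c_0/\log9)\,\mathcal G(\cdot,A)$ outside the circle.

Now let $z\in[\frac12,2]$. The function $\mathcal G(z,\cdot)$ is positive and harmonic in the disc with diameter $[0,\frac14]$, which lies in $\Omega_0$. Harnack's inequality gives $\mathcal G(z,A)\ge4A\,\mathcal G(z,\frac18)$. Finally $\mathcal G(z,\frac18)$ is bounded below on $[\frac12,2]$, by compactness. $\Box$

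\end{document}
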